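\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\ph}{\varphi}
\newcommand{\hB}{\widehat B}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iot}{\int_0^t}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}

\title{Sharp asymptotics for the two relaxation limits\\ of a Cahn--Hilliard type tumor growth system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Cahn--Hilliard type tumor growth system with two relaxation parameters $\alpha,\beta$, and let one of them vanish. For $\beta\searrow0$, we prove uniqueness and optimal error estimates whenever $\alpha L<1$, where $L$ is the semiconvexity constant of the potential. At $\alpha L=1$, we give an example in which no subsequence converges to a solution of the limit problem. If the proliferation function is constant, we prove convergence along subsequences for every $\alpha$, for a class of potentials containing the classical and the logarithmic one. For $\alpha\searrow0$, we prove convergence and uniqueness of the order parameter and the nutrient for general potentials and proliferation functions. The error is of order $\alpha^{1/2}$ for singular potentials and of order $\alpha$ for regular ones, and both exponents are optimal.
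\end{abstract}

\section{Introduction}

The subject of this paper is the system
\begin{align}
&\alpha\dt\mu+\dt\ph-\Delta\mu=p(\ph)(\sigma-\mu),\label{I1}\\
&\mu=\beta\dt\ph-\Delta\ph+F'(\ph),\label{I2}\\
&\dt\sigma-\Delta\sigma=-p(\ph)(\sigma-\mu),\label{I3}
\end{align}
posed in a bounded domain $\Omega\subset\R^3$ with homogeneous Neumann conditions and initial data $\mu_0,\ph_0,\sigma_0$. The order parameter $\ph$ distinguishes tumorous from healthy tissue, $\mu$ is the chemical potential, $\sigma$ is the nutrient concentration, and $p\ge0$ is the proliferation function. For $\alpha=\beta=0$, this is the model of \cite{HZO}, analyzed in \cite{FGR}. The relaxed system and its limit as both parameters vanish were studied in \cite{CGH,CGRS1}. When $p=0$, \eqref{I1}--\eqref{I2} is the Caginalp phase field system.

The potential $F$ is a smooth perturbation of a convex function. The standard examples, with $\kappa>0$, are
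\begin{align*}
F_{cl}(r)&=\kappa(r^2-1)^2,\\
F_{log}(r)&=(1+r)\ln(1+r)+(1-r)\ln(1-r)+\kappa(1-r^2),\\
F_{obs}(r)&=\kappa(1-r^2),
\end{align*}
the last two being $+\infty$ outside $[-1,1]$. We denote by $L$ the least nonnegative number such that $F(r)+Lr^2/2$ is convex.

The limits in which only one parameter vanishes were investigated by Colli, Gilardi, Rocca and Sprekels \cite{CGRS2}. Their analysis was later adapted to unbounded domains \cite{Kur}, fractional operators \cite{CGS} and nonlocal models \cite{SS}, again under smallness or structural conditions. Our aim is to determine which restrictions are really needed for \eqref{I1}--\eqref{I3}.

\paragraph{Passage to the limit as $\beta\searrow0$.}
Let $L_\pi\ge L$ be the Lipschitz constant of the nonmonotone part of $F'$. In \cite{CGRS2}, convergence is proved for $\alpha L_\pi<1$. Uniqueness and an error bound of order $\beta^{1/2}$ are proved for $\alpha(1+L_\pi)^2<1$, and uniqueness is shown to fail at $\alpha L_\pi=1$. For $p=0$ and logarithmic potentials, the limit problem is known to be well posed under a convexity condition of the type $\alpha L<1$; see \cite{CGGGR} and its references. We obtain three results.
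\begin{itemize}
\item For $\alpha L<1$ the limit is unique. The error is of order $\beta$ for compatible initial data, and exactly of order $\beta^{1/2}$ otherwise (Theorem~\ref{T1}).
\item This range cannot be enlarged. At $\alpha L=1$, fast oscillations may prevent every weak limit from solving the limit problem (Theorem~\ref{T2}).
\item For constant $p$ and smooth potentials (analytic if $p=0$), convergence holds with no condition on $\alpha L$ (Theorem~\ref{T3}).
\end{itemize}
The last result covers the passage from the Caginalp system to the quasistationary phase field system with $F_{cl}$ or $F_{log}$. Solutions of the latter system in the nonconvex regime were constructed by minimization in \cite{PS,Sch,RS}. We do not know of an earlier proof that the relaxed solutions converge under Neumann conditions. From \cite{RS} we take the idea that a chain rule, compared with the energy inequality, excludes oscillations. Our limits need not be minimizers, so we derive the chain rule from a Morse--Sard argument. The related works \cite{AR,ARS} treat vanishing viscosity for a prescribed time-dependent energy, under conditions on its critical set.

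\paragraph{Passage to the limit as $\alpha\searrow0$.}
In \cite{CGRS2}, convergence requires a growth condition that excludes $F_{log}$ and $F_{obs}$. Uniqueness and the rate $\alpha^{1/2}$ require, in addition, that $p$ be constant and $F$ at most quartic. In Theorem~\ref{T4} we only assume that the mean value of $\ph_0$ lies in the interior of the domain of $F$. We prove convergence and uniqueness of $(\ph,\sigma)$, and describe exactly when $\mu$ is not unique. The rate $\alpha^{1/2}$ holds for all three model potentials and every $p$. For regular potentials, the rate for $\ph$ and $\sigma$ improves to $\alpha$ (Theorem~\ref{T5}).

The difficulty is to control the mean value of $\mu$ when $p$ vanishes somewhere. We use a variant of the classical estimate of \cite{KNP}, as well as test functions $X\cdot\nabla\ph$. The latter were used in \cite{Chen} to bound a single chemical potential; here they are applied to the difference of two solutions.

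Two questions remain open. One is convergence as $\beta\searrow0$ for constant $p$, $\alpha L\ge1$ and potentials outside Theorem~\ref{T3}, such as $F_{obs}$. The other is the rate as $\alpha\searrow0$ up to and beyond the time $t_*$ of Theorem~\ref{T4}, which is infinite for the model potentials.

\paragraph{Plan of the paper.}
Section~2 contains the assumptions and the statements. The limit $\beta\searrow0$ is treated in Section~3, and the limit $\alpha\searrow0$ in Section~4.

\section{Statement of the problem and results}

Let $\Omega\subset\R^3$ be open, bounded, connected and smooth, let $T>0$, and put $Q=\Omega\times(0,T)$ and
\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega):\partial_\nu v=0\}.
\]
We write $(\cdot,\cdot)$ and $\n\cdot$ for the inner product and the norm of $H$, $\n\cdot_*$ for the norm of $V^*$, and $\n\cdot_q$ for that of $L^q(\Omega)$. We abbreviate $L^q(0,T;X)$ to $L^q(X)$, and similarly for other spaces. The mean value of $v$ is $v_\Omega$, and $\widetilde v=v-v_\Omega$. The symbol $\Delta$ denotes the Neumann Laplacian, also as an operator from $V$ to $V^*$.

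Throughout the paper we make the assumptions of \cite{CGRS1,CGRS2}:
\begin{align}
&p:\R\to[0,\infty)\ \text{is bounded and Lipschitz continuous};\label{h1}\\
&F=\hB+\widehat\pi,\ \text{with }\hB:\R\to[0,\infty]\ \text{convex, proper and lower semicontinuous};\\
&\widehat\pi\in C^1(\R)\ \text{is nonnegative and }\pi=\widehat\pi'\ \text{is Lipschitz continuous};\\
&\mu_0,\sigma_0\in H,\qquad\ph_0\in V,\qquad F(\ph_0)\in L^1(\Omega).\label{h4}
\end{align}
We set $B=\partial\hB$. The model potentials are admissible, up to an additive constant.

Let $\alpha,\beta\in[0,1)$. Given $(\mu,\ph,\sigma,\xi)$, we always put
\[
\eta=\alpha\mu+\ph,\qquad R=p(\ph)(\sigma-\mu),\qquad\eta_0=\alpha\mu_0+\ph_0 .
\]
A \emph{solution of $(P_{\alpha,\beta})$} is a quadruplet such that
\[
\mu\in L^2(V),\quad\ph\in L^\infty(V)\cap L^2(W),\quad\xi\in L^2(H),\quad\eta,\sigma\in H^1(V^*)\cap L^2(V),
\]
and
\begin{align}
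&\dt\eta-\Delta\mu=R,&&\eta(0)=\eta_0,\label{e1}\\
&\mu=\beta\dt\ph-\Delta\ph+\xi+\pi(\ph),&&\xi\in B(\ph)\ \text{a.e. in }Q,\label{e2}\\
&\dt\sigma-\Delta\sigma=-R,&&\sigma(0)=\sigma_0.\label{e3}
\end{align}
If $\beta>0$, we also require $\ph\in H^1(H)$ and $\ph(0)=\ph_0$; in this case $\ph\in C([0,T];V)$. We rely on the following result; see \cite[Thms.~2.2, 2.3 and Sect.~3]{CGRS1}.

\begin{theorem}\label{T0}
For $\alpha,\beta\in(0,1)$, problem $(P_{\alpha,\beta})$ has a unique solution. The energy
\[
\mathcal E=\frac\alpha2\n\mu^2+\frac12\n{\nabla\ph}^2+\iO F(\ph)+\frac12\n\sigma^2
\]
is absolutely continuous, and
\begin{equation}\label{en}
\mathcal E'+\n{\nabla\mu}^2+\n{\nabla\sigma}^2+\iO p(\ph)(\sigma-\mu)^2+\beta\n{\dt\ph}^2=0 .
\end{equation}
Moreover, with $C$ independent of $\alpha$ and $\beta$,
\begin{align}
&\alpha^{1/2}\n\mu_{L^\infty(H)}+\n{\nabla\mu}_{L^2(H)}+\beta^{1/2}\n{\dt\ph}_{L^2(H)}+\n\ph_{L^\infty(V)}\notag\\
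&\qquad+\n\sigma_{H^1(V^*)\cap L^2(V)}+\n R_{L^2(H)}+\n{\dt\eta}_{L^2(V^*)}\le C,\label{b1}\\
&\n\ph_{L^2(W)}+\n\xi_{L^2(H)}\le C\bigl(1+\n\mu_{L^2(H)}\bigr).\label{b2}
\end{align}
\end{theorem}

We first fix $\alpha\in(0,1)$ and index these solutions by $\beta$. If $\alpha L<1$ and $\eta\in H$, then the problem
\[
-\Delta v+B(v)+\pi(v)+v/\alpha\ni\eta/\alpha
\]
has a unique solution $v=S\eta\in W$, since it is the Euler equation of a coercive and strictly convex functional. We call the data \emph{compatible} if $\ph_0=S\eta_0$. This means that $\ph_0\in W$ and $\mu_0\in-\Delta\ph_0+B(\ph_0)+\pi(\ph_0)$.

\begin{theorem}\label{T1}
Let $\alpha L<1$. Then $(P_{\alpha,0})$ has a unique solution $(\bar\mu,\bar\ph,\bar\sigma,\bar\xi)$, and, with $C$ independent of $\beta\in(0,1)$,
\begin{align}
&\n{\mu_\beta-\bar\mu}_{L^2(V)}+\n{\ph_\beta-\bar\ph}_{L^2(V)}+\n{\sigma_\beta-\bar\sigma}_{L^\infty(H)\cap L^2(V)}+\n{\eta_\beta-\bar\eta}_{L^\infty(H)}\notag\\
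&\qquad\le C\bigl(\beta+\beta^{1/2}\n{\ph_0-S\eta_0}\bigr).\label{errb}
\end{align}
For small $\beta$, the left-hand side is at least a positive multiple of $\beta^{1/2}$ if the data are not compatible. It is at least a positive multiple of $\beta$ if $F'$ is Lipschitz continuous on $\R$ and $\dt\bar\ph\not\equiv0$.
\end{theorem}

\begin{theorem}\label{T2}
For every $\alpha\in(0,1)$ there are smooth $F$, $p>0$ and initial data, satisfying \eqref{h1}--\eqref{h4} and $\alpha L=1$, such that no weak limit point of $(\mu_\beta,\ph_\beta,\sigma_\beta,\xi_\beta)$ in $L^2(Q)^4$ as $\beta\searrow0$ solves $(P_{\alpha,0})$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\alpha\in(0,1)$ be arbitrary and let $p$ be constant. Assume that $I=D(B)$ is an open interval and that $F\in C^\infty(I)$. If $p=0$, assume also that $F$ is real analytic on $I$. Then every sequence $\beta\searrow0$ has a subsequence along which $(\mu_\beta,\ph_\beta,\sigma_\beta)$ converges strongly in $L^2(V)^3$, $\xi_\beta$ converges weakly in $L^2(H)$, and the limit solves $(P_{\alpha,0})$.
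\end{theorem}

Next, we fix $\beta\in(0,1)$ and index the solutions by $\alpha$. Let $Z$ be the closed set of those zeros of $p$ that have no neighborhood on which $B$ is a Lipschitz continuous real function.

\begin{theorem}\label{T4}
Assume that $(\ph_0)_\Omega\in\operatorname{int}D(B)$.

\noindent $i)$ Problem $(P_{0,\beta})$ has a solution $(\bar\mu,\bar\ph,\bar\sigma,\bar\xi)$, and $\bar\ph,\bar\sigma$ are uniquely determined. As $\alpha\searrow0$, $\ph_\alpha\to\bar\ph$ and $\sigma_\alpha\to\bar\sigma$ strongly in $C([0,T];H)\cap L^2(V)$. The family $(\mu_\alpha,\xi_\alpha)$ is bounded in $L^2(V)\times L^2(H)$, and each of its weak limit points gives a solution.

\noindent $ii)$ Let $t_*$ be the first time at which $\bar\ph(t)$ is a constant $\rho\in Z$, with $t_*=\infty$ if there is none. Then $\bar\mu,\bar\xi$ are uniquely determined for $t<t_*$. If $t_*<T$, then $\bar\ph=\rho$ on $[t_*,T]$, and the possible $\bar\mu$ on this interval are exactly the square integrable functions of time with values in $B(\rho)+\pi(\rho)$.

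\noindent $iii)$ For every $T'\in(0,T]$ with $T'<t_*$ there is $C$, independent of $\alpha\in(0,1)$, such that, with all norms taken over $(0,T')$,
\begin{equation}\label{erra}
\n{\ph_\alpha-\bar\ph}_{L^\infty(H)\cap L^2(V)}+\n{\sigma_\alpha-\bar\sigma}_{L^\infty(H)\cap L^2(V)}+\sup_{t\le T'}\Bigl\|\iot(\mu_\alpha-\bar\mu)\Bigr\|_V\le C\alpha^{1/2}.
\end{equation}

\noindent $iv)$ If $Z\cap\operatorname{int}D(B)=\emptyset$, then $t_*=\infty$. This holds for every $p$ if $B$ is locally Lipschitz continuous in $\operatorname{int}D(B)$, and for every $B$ if $p>0$ there.
\end{theorem}

The assumption on $\ph_0$ cannot be dropped. For $F_{log}$, $p(1)=0$ and $\ph_0\equiv1$, Lemma~\ref{frozen} below shows that $(P_{0,\beta})$ has no solution, because $1\notin D(B)$.

\begin{theorem}\label{T5}
Assume that $F\in C^2(\R)$ and $|F''(r)|\le C_0(1+r^4)$. Then \eqref{erra} holds on $(0,T)$ with $C\alpha$ in place of $C\alpha^{1/2}$, and $\n{\mu_\alpha-\bar\mu}_{L^2(V)}\le C\alpha^{1/2}$.
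\end{theorem}

The order $\alpha$ is optimal. Indeed, \eqref{e1} and \eqref{e3} give
\begin{equation}\label{mass}
(\ph_\alpha-\bar\ph+\sigma_\alpha-\bar\sigma)_\Omega=-\alpha(\mu_\alpha-\mu_0)_\Omega ,
\end{equation}
and $\mu_\alpha$ converges to $\bar\mu$, which does not depend on $\mu_0$.

\begin{example}
The exponent $1/2$ in \eqref{erra} is also optimal. Let $p=\pi=0$, $\mu_0=0$ and $k\in(0,1)$. Put $B(r)=(1-r)^{-k}-1$ for $0\le r<1$ and $B(r)=0$ for $r<0$, so that $\hB(1)<\infty$. Let $\ph_0\le1$ be smooth, nonconstant and equal to $1$ on a ball $A$.

Suppose that $\n{\ph_\alpha-\bar\ph}_{L^\infty(H)}=O(\alpha^\theta)$ with $\theta\le1$. Here $\sigma_\alpha=\bar\sigma$ and $\bar\ph_\Omega$ is constant, so \eqref{mass} gives $(\mu_\alpha)_\Omega=O(\alpha^{\theta-1})$. Integrating \eqref{e2} over $\Omega\times(0,\alpha)$, we find $\int_0^\alpha\iO\xi_\alpha=O(\alpha^\theta)$. On the other hand, \eqref{b1} gives $\int_A(1-\ph_\alpha(t))=O(\alpha^{1/2})$ for $t\le\alpha$. By Jensen's inequality, $\iO\xi_\alpha(t)\ge c\alpha^{-k/2}-|A|$ with $c>0$. Hence $\theta\le1-k/2$, and $k$ can be taken arbitrarily close to $1$.
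\end{example}

We close this section with the standard tools used below, besides the Poincar\'e inequality and the embeddings $V\subset L^6(\Omega)$ and $W\subset C(\overline\Omega)$.

(a) If $\dt z-a\Delta z\in L^2(H)$ with $a>0$ and $z(0)\in V$, then $z\in H^1(H)\cap L^2(W)$, with the corresponding estimate. This space is compactly embedded in $C([0,T];H)\cap L^2(V)$ \cite{Simon}. If only $z(0)\in H$, the same regularity holds away from $t=0$.

(b) If $\varepsilon\dt z-\Delta z=f$ with $\varepsilon>0$, then Duhamel's formula gives
\begin{equation}\label{heat}
\n{\widetilde z(t)}_\infty\le k(t/\varepsilon)\n{z(0)}+\frac1\varepsilon\iot k\Bigl(\frac{t-s}\varepsilon\Bigr)\n{f(s)}\,ds .
\end{equation}
Here $k(t)=C_\Omega t^{-3/4}e^{-\lambda_\Omega t}$ is integrable on $(0,\infty)$. For the operator $-\Delta+1$, the same bound holds for $z$ itself.

(c) If $v\in W$, $\xi\in H$ and $\xi\in B(v)$ a.e., then $(-\Delta v,\xi)\ge0$. The graph of $B$ is strongly--weakly closed in $L^2$ \cite{Brezis}.

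(d) Suppose that, along a sequence $\alpha\searrow0$ or $\beta\searrow0$, $\mu$ is bounded in $L^2(H)$ and $\ph$ converges strongly in $L^2(Q)$. Then every weak limit point solves the limit problem. This follows from \eqref{b1}--\eqref{b2}, (c), and the strong convergence of $p(\ph)$ and $\pi(\ph)$.

The letter $c$ denotes positive constants that may change from line to line. They may depend on the data and on the fixed parameter, but not on the vanishing one.

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

We put $\ell=1/\alpha$. By \eqref{b1}, $\mu_\beta$ is bounded in $L^\infty(H)$, so the left-hand side of \eqref{b2} is bounded too. Since $\mu=\ell(\eta-\ph)$, equations \eqref{e1}--\eqref{e2} read
\begin{align}
&\dt\eta-\ell\Delta\eta=R-\ell\Delta\ph,\label{eta}\\
&\beta\dt\ph-\Delta\ph+\xi+\pi(\ph)+\ell\ph=\ell\eta.\label{phi}
\end{align}

\step{Proof of Theorem \ref{T1}}
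The graph $B+\pi+L\,\mathrm{id}$ is monotone. Hence, with $\gamma=\min\{1,\ell-L\}>0$,
\[
\gamma\n{S\eta_1-S\eta_2}_V\le\ell\n{\eta_1-\eta_2}_* .
\]
By \eqref{phi}, $\ph_\beta=S(\eta_\beta-\alpha\beta\dt\ph_\beta)$. The family $\eta_\beta$ is relatively compact in $L^2(H)$ by the Aubin--Lions lemma, and $\beta\dt\ph_\beta\to0$ in $L^2(H)$. Thus a subsequence of $\ph_\beta$ converges in $L^2(V)$, and existence follows from (d).

Now let $(\bar\mu,\bar\ph,\bar\sigma,\bar\xi)$ be any solution of $(P_{\alpha,0})$. Since $\bar\ph=S\bar\eta$ and $\bar\eta\in H^1(V^*)$, we have $\bar\ph\in H^1(V)$ and $\bar\ph(0)=S\eta_0$. Denote the differences by $\ph=\ph_\beta-\bar\ph$, and so on. We write $\beta\dt\ph_\beta=\beta\dt\ph+\beta\dt\bar\ph$ and test the difference of the equations \eqref{phi} by $\ph$. This gives
\begin{equation}\label{d1}
\beta\frac d{dt}\n\ph^2+\gamma\n\ph_V^2\le c\n\eta^2+c\beta^2\n{\dt\bar\ph}^2 .
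\end{equation}
By \eqref{h1} and $V\subset L^4(\Omega)$,
\[
\n{R_\beta-\bar R}\le c\n{\bar\sigma-\bar\mu}_V\n\ph_V+c(\n\sigma+\n\eta+\n\ph).
\]
Testing the differences of \eqref{eta} and \eqref{e3} by $\eta$ and $\sigma$, we therefore find
\[
\frac d{dt}\bigl(\n\eta^2+\n\sigma^2\bigr)+\n{\nabla\eta}^2+\n{\nabla\sigma}^2\le c\n\ph_V^2+c\bigl(1+\n{\bar\sigma-\bar\mu}_V^2\bigr)\bigl(\n\eta^2+\n\sigma^2\bigr).
\]
We add a large multiple of \eqref{d1} and apply the Gronwall lemma. Since $\eta(0)=\sigma(0)=0$, $\ph(0)=\ph_0-S\eta_0$ and $\mu=\ell(\eta-\ph)$, we obtain \eqref{errb}. Thus every solution is the limit of the same family, which proves uniqueness.

By \eqref{b1}, $\n{\ph_\beta(t)-\ph_0}\le c(t/\beta)^{1/2}$, while $\n{\bar\ph(t)-S\eta_0}\le ct^{1/2}$. For incompatible data, it follows that $\n{\ph(t)}\ge\frac12\n{\ph_0-S\eta_0}$ on an interval of length proportional to $\beta$. This is the first lower bound. If $F'$ is Lipschitz continuous, then \eqref{e2} gives $\beta\n{\dt\ph_\beta}_*\le c(\n\mu+\n\ph_V)$. The second lower bound follows, since $\liminf\n{\dt\ph_\beta}_{L^2(V^*)}\ge\n{\dt\bar\ph}_{L^2(V^*)}$.\qed

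\step{Proof of Theorem \ref{T2}}
Take $\hB=0$ and a smooth $F\ge0$ such that $F''$ is bounded, $F''\ge-\ell$, and $F'(r)=-\ell r$ on $[0,4]$. Then $L=\ell$. Take a smooth $p>0$ satisfying \eqref{h1} with $p(r)=r$ on $[1/2,7/2]$. Let $u_0$ be a Neumann eigenfunction with eigenvalue $\lambda>0$ and $\n{u_0}_\infty=1/4$. We set
\[
\ph_0=\tfrac52+u_0,\qquad\eta_0=\alpha\lambda u_0,\qquad\mu_0=\ell(\eta_0-\ph_0),\qquad\sigma_0=-8\ell+a u_0,
\]
where $a$ is chosen so that $(u_0(\sigma_0-\mu_0))_\Omega=12\ell$.

We omit the index $\beta$ and write $\ph=2+y+u$, with $u=\widetilde\ph$. By parabolic regularity, $\ph$ is continuous on $\overline Q$. Let $[0,\tau]\subset[0,T]$ be the largest interval on which $|y|\le1$ and $\n u_\infty\le1/2$. There, \eqref{phi} becomes $\beta\dt\ph-\Delta\ph=\ell\eta$. In particular,
\[
\eta_\Omega=\alpha\beta y',\qquad\beta\dt(u-u_0)-\Delta(u-u_0)=\ell(\widetilde\eta-\eta_0).
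\]
By (a), $\eta$ and $\sigma$ are bounded in $H^1(H)$. We apply \eqref{heat} to $u-u_0$ and to its time derivative, both of which vanish at $t=0$. We get
\[
\n{u(t)-u_0}_\infty\le ct^{1/2}\quad\text{on }[0,\tau],\qquad\n{\dt u}_{L^2(0,\tau;H)}\le c .
\]
Hence the function
\[
d=(u(\sigma-\mu))_\Omega-12\ell=(u(\sigma-\ell\eta+\ell u))_\Omega-12\ell
\]
is bounded in $H^1(0,\tau)$, and $d(0)=0$.

Since $(\eta+\sigma)_\Omega=-8\ell$, we have $(\sigma-\mu)_\Omega=\ell(y-6)-(1+\ell)\eta_\Omega$. Thus the mean value of \eqref{e1} reads
\begin{equation}\label{mean}
\eta_\Omega'+(1+\ell)(2+y)\eta_\Omega+\ell U'(y)=d,\qquad U(y)=2y^2-y^3/3 .
\end{equation}
As $\eta_\Omega=\alpha\beta y'$, this is an oscillator equation with $y(0)=1/2$ and $y'(0)=0$. Its energy $e=\frac12\alpha\beta|y'|^2+\ell U(y)$ satisfies
\[
e(t)=\frac{11\ell}{24}-(1+\ell)\iot\alpha\beta(2+y)|y'|^2+d(t)y(t)-\iot d'y .
\]
The last two terms are $O(t^{1/2})$, and $U\ge0$ on $[-1,1]$. It follows first that $\beta|y'|^2\le c$, and then that $|e(t)-11\ell/24|\le ct^{1/2}$. Since $U(\pm1)\ge5/3$, there is $T_0>0$, independent of $\beta$, such that
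\begin{equation}\label{persist}
\tau\ge T_0,\qquad e\ge\ell/3\quad\text{and}\quad|d|\le\ell/2\quad\text{on }[0,T_0].
\end{equation}

Suppose that a subsequence converges weakly to a solution of $(P_{\alpha,0})$, whose quantities we mark with a bar. On $(0,T_0)$, the functions $u,\sigma,\eta$ converge strongly in $L^2(H)$ by compactness. Therefore $d\to\bar d$ uniformly. Also, $\eta_\Omega\to0$ uniformly, so \eqref{mean} gives $\ell U'(y)\rightharpoonup\bar d$.

The limit takes values in $[1/2,7/2]$ and satisfies \eqref{e1} and \eqref{e3}. So it satisfies \eqref{mean} as well, with $\bar\eta_\Omega=0$; that is, $\ell U'(\bar y)=\bar d$. Since $U'(y)=4y-y^2$, we infer that $y^2\rightharpoonup\bar y^2$. Hence $y\to\bar y$ strongly in $L^2(0,T_0)$.

Now we multiply \eqref{mean} by $\vartheta y$, where $0\le\vartheta\in C_c^\infty(0,T_0)$ and $\int\vartheta=1$. We obtain
\[
\alpha\beta\int\vartheta|y'|^2=\int\vartheta y\,(\ell U'(y)-d)+O(\beta^{1/2})\to0 .
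\]
Therefore $\int\vartheta e\to\ell\int\vartheta U(\bar y)$. But $3|\bar y|\le|U'(\bar y)|\le1/2$, so $U(\bar y)\le\frac73\bar y^2<\frac13$. This contradicts \eqref{persist}.\qed

\medskip
The proof of Theorem~\ref{T3} uses a parameter-dependent version of the Morse--Sard theorem, which we prove along the classical lines.

\begin{lemma}\label{sard}
Let $O\subset H\times\R^N$ be open, $G\in C^\infty(O)$, $\eta:(0,T)\to H$ and $j:(0,T)\to\R$. Let $E$ be the set of times $t$ at which $\eta$ and $j$ are differentiable and for which there is $x$ such that $(\eta(t),x)\in O$ and, at this point,
\[
\nabla_xG=0,\qquad G=j(t),\qquad D_\eta G\,\eta'(t)\ne j'(t).
\]
Then $E$ has measure zero.
\end{lemma}

\begin{proof}
We argue by induction on $N\ge0$. Choose one such $x=x(t)$ for each $t\in E$. Let $E_0$ be the set of those $t\in E$ for which all $x$-derivatives of $G$ of positive order vanish at $(\eta(t),x(t))$. If $N=0$, then $E_0=E$.

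Fix $t\in E_0$. As $(s,x(s))\to(t,x(t))$ with $s\in E$, Taylor's formula gives
\begin{align*}
j(s)-j(t)&=\bigl[G(\eta(s),x(s))-G(\eta(t),x(s))\bigr]+\bigl[G(\eta(t),x(s))-G(\eta(t),x(t))\bigr]\\
&=\bigl(D_\eta G\,\eta'(t)+o(1)\bigr)(s-t)+O\bigl(|x(s)-x(t)|^{N+1}\bigr).
\end{align*}
Since $j'(t)\ne D_\eta G\,\eta'(t)$, there is an integer $k$ such that
\[
|s-t|\le k|x(s)-x(t)|^{N+1}\quad\text{if } s\in E\text{ and }|s-t|+|x(s)-x(t)|\le1/k .
\]
Thus $E_0$ is a countable union of sets $A$ such that $x(A)$ is bounded and this inequality holds for all $s,t\in A$ with a fixed $k$. If we cover $x(A)$ by $O(r^{-N})$ cubes of side $r$, we cover $A$ by $O(r^{-N})$ sets of diameter $O(r^{N+1})$. Hence $A$ is null, and so is $E_0$.

If $t\in E\setminus E_0$, then $(\eta(t),x(t))$ lies in a set $\{\partial_x^\gamma G=0,\ \partial_{x_i}\partial_x^\gamma G\ne0\}$ with $|\gamma|\ge1$. By the implicit function theorem and separability, these sets are covered by countably many smooth graphs $x_i=\Psi(\eta,x')$, with $x'\in\R^{N-1}$. Restrict $G$ to such a graph. At a point where $\nabla_xG=0$, the restriction has zero $x'$-gradient, and it has the same value and the same $\eta$-derivative as $G$. The induction hypothesis now shows that $E\setminus E_0$ is null.
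\end{proof}

\step{Proof of Theorem \ref{T3}}
Put $f(r)=F'(r)+\ell r$ on $I$. By the maximality of $B$, $f$ tends to $+\infty$ at a finite right endpoint of $I$, and to $-\infty$ at a finite left endpoint. Let
\[
J(\eta,v)=\iO\Bigl(\frac12|\nabla v|^2+F(v)+\frac\ell2(\eta-v)^2\Bigr).
\]
We say that $v\in W$ is \emph{critical for} $\eta\in H$ if $-\Delta v+f(v)=\ell\eta$ a.e. If $\eta$ is bounded, then such a $v$ takes values in a compact subset of $I$. To see this, test by $(v-\rho)^+$ or $-(\rho-v)^+$, with $\rho$ close to a finite endpoint.

\step{Cluster points}
We extract subsequences without relabeling. Let $(\mu,\ph,\sigma,\xi)$ be a weak limit. Since $p$ is constant, it satisfies \eqref{e1}, \eqref{e3} and \eqref{eta}. Applying (a) to $\eta_\beta-\eta$ and $\sigma_\beta-\sigma$, we obtain
\[
\eta_\beta\to\eta,\quad\sigma_\beta\to\sigma\quad\text{strongly in }C([0,T];H)\cap L^2(V).
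\]
Moreover, $\eta,\sigma\in H^1(\delta,T;H)\cap L^2(\delta,T;W)$ for every $\delta>0$. By \eqref{en} and Helly's theorem, the energies $\mathcal E_\beta$ converge pointwise to a nonincreasing function $e$. The function $j=e-\frac12\n\sigma^2$ is differentiable a.e., and $J(\eta_\beta(t),\ph_\beta(t))\to j(t)$.

We may assume that $\beta\dt\ph_\beta(t)\to0$ in $H$ for a.a.\ $t$. For such $t$, \eqref{phi} and (c) show that $\ph_\beta(t)$ is bounded in $W$ and $\xi_\beta(t)$ is bounded in $H$. So $\ph_\beta(t)$ is relatively compact in $V\cap C(\overline\Omega)$. Let $K(t)$ be the set of its cluster points. By (c), every $v\in K(t)$ is critical for $\eta(t)$. Furthermore,
\[
J(\eta(t),v)=j(t).
\]
This follows from lower semicontinuity and from $\iO\hB(\ph_\beta)\le\iO\hB(v)+(\xi_\beta,\ph_\beta-v)$.

\step{Chain rule}
The functional $J$ and the $H$-valued map $\Phi(\eta,v)=-\Delta v+f(v)-\ell\eta$ are smooth on the open set $\{(\eta,v)\in H\times W:v(\overline\Omega)\subset I\}$. At a zero of $\Phi$, the operator $D_v\Phi=-\Delta+f'(v)$ is self-adjoint with compact resolvent. Let $\Pi$ be the orthogonal projection onto its finite-dimensional kernel.

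Near this zero, we write $v=x+y$ with $x=\Pi v$, and solve $(\mathrm{id}-\Pi)\Phi(\eta,x+y)=0$ for $y=y(\eta,x)$ by the implicit function theorem. Put $G(\eta,x)=J(\eta,x+y(\eta,x))$. At all nearby zeros of $\Phi$ we have
\[
G=J,\qquad\nabla_xG=0,\qquad D_\eta G=\ell(\eta-v,\cdot).
\]
Countably many such neighborhoods cover the zero set of $\Phi$. Since $\eta(t)\in W$ for a.a.\ $t$, Lemma~\ref{sard} yields
\[
j'(t)=\ell\bigl(\dt\eta(t),\eta(t)-v\bigr)\quad\text{for all }v\in K(t),\ \text{for a.a. }t .
\]
Hence $(\dt\eta,\mu_\beta)\to j'$ a.e. By dominated convergence on $(\delta,T)$ and the weak convergence of $\mu_\beta$, we get $j'=(\dt\eta,\mu)$ a.e. Now \eqref{e1} and \eqref{e3} give
\begin{equation}\label{chain}
e'=-\mathcal D\quad\text{a.e.},\qquad\mathcal D=\n{\nabla\mu}^2+\n{\nabla\sigma}^2+p\n{\sigma-\mu}^2 .
\end{equation}

\step{Strong convergence}
Let
\[
w_\beta=\bigl(\n{\nabla(\mu_\beta-\mu)}^2+p\n{\mu_\beta-\mu}^2\bigr)^{1/2},
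\]
and let $w$ be a weak limit of $w_\beta$ in $L^2(0,T)$. We expand the squares in \eqref{en}, using the weak convergence of $\mu_\beta$ and the strong convergence of $\sigma_\beta$. For all $s<t$, this gives
\[
\int_s^tw^2\le\liminf\int_s^tw_\beta^2\le e(s)-e(t)-\int_s^t\mathcal D .
\]
Dividing by $t-s$, letting $t\searrow s$ and using \eqref{chain}, we find $w=0$ a.e. As $w_\beta\ge0$, it follows that $w_\beta\to0$ in $L^1(0,T)$. Since $\ph_\beta=\eta_\beta-\alpha\mu_\beta$, we may assume that $\nabla\ph_\beta(t)\to\nabla\ph(t)$ in $H$ for a.a.\ $t$.

It suffices to show that $K(t)$ is a single point for a.a.\ $t$. Indeed, \eqref{b1} and dominated convergence then give $\ph_\beta\to\ph$ in $L^2(V)$. Consequently $\mu_\beta\to\mu$ in $L^2(V)$, and (d) applies. If $p>0$, the required property follows at once from $w_\beta(t)\to0$.

\step{The case $p=0$}
The elements of $K(t)$ now differ by constants. There is no $d>0$ such that $f(r+d)=f(r)$ on a nontrivial interval. Otherwise, by analyticity, this identity would hold whenever $r,r+d\in I$. That contradicts the blow-up of $f$ if $I\ne\R$, and the inequality $F\ge0$ if $I=\R$. If $v$ and $v+d$ are both critical for $\eta(t)$, then $f(v+d)=f(v)$. So $K(t)$ is a single point whenever $\nabla\ph(t)\ne0$.

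If $\nabla\ph(t)=0$, then $\eta(t)$ is constant, and equal to $n=(\eta_0)_\Omega$ by \eqref{e1}. In this case $K(t)$ consists of roots of $f=\ell n$, and these roots are isolated in $I$.

Fix a rational $\rho\in I$ with $f(\rho)<\ell n$; the opposite inequality is treated symmetrically. Choose $\varepsilon>0$ such that $f+\varepsilon<\ell n$ on $[\rho-\varepsilon,\rho+\varepsilon]\subset I$. Let $\Lambda$ be a connected component of the open set $\{t\in(0,T):\n{\eta(t)-n}<\delta\}$. For $s\in\Lambda$, let $z$ solve
\[
\beta\dt z-\Delta z+z=\ell(\eta_\beta-n),\qquad z(s)=0 .
\]
We fix $\delta$ so small that (b) gives $\n{z(t)}_\infty\le\varepsilon$ for $s\le t\in\Lambda$ and all small $\beta$. Then $\rho+z$ is a subsolution of \eqref{phi}. We test by $(\rho+z-\ph_\beta)^+$ and use the Gronwall lemma. It follows that $\ph_\beta(s)\ge\rho$ in $\Omega$ implies $\ph_\beta(t)\ge\rho-\varepsilon$ for all later $t\in\Lambda$.

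Let $\tau_\beta$ be the infimum of such $s$, with $\tau_\beta=\sup\Lambda$ if there is none. Extract a subsequence with $\tau_\beta\to\tau$, and consider $t\in\Lambda$ with $\nabla\ph(t)=0$. If $t<\tau$, all elements of $K(t)$ are at most $\rho$. If $t>\tau$, they are roots not smaller than $\rho-\varepsilon$, and hence exceed $\rho$.

There are countably many pairs $(\rho,\Lambda)$, so a diagonal subsequence works for all of them. Then, for a.a.\ $t$ with $\nabla\ph(t)=0$, no rational $\rho$ with $f(\rho)\ne\ell n$ separates two elements of $K(t)$. Hence $K(t)$ is a single point.\qed

\section{Proofs of Theorems \ref{T4} and \ref{T5}}

Here $\beta$ is fixed, so $\dt\ph_\alpha$ is bounded in $L^2(H)$.

\step{A bound for the chemical potential}
We omit the index $\alpha$. Let $-\infty\le a<b\le\infty$ be the endpoints of $D(B)$. Put $m=\ph_\Omega$, $m_0=m(0)$ and $g_0=1+\n{\nabla\mu}+\n{\dt\ph}$. Then $m$ is bounded, and $g_0$ is bounded in $L^2(0,T)$.

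For $\rho\in(a,b)$, we test \eqref{e2} by $\ph-\rho$ and use $\xi(\ph-\rho)\ge-\hB(\rho)$. Together with \eqref{b1} and the Poincar\'e inequality, this gives
\begin{equation}\label{onesided}
\mu_\Omega\,(m-\rho)\ge-c_\rho\,g_0 .
\end{equation}
Choosing $\rho$ on either side of $m$, we get $|\mu_\Omega|\le cg_0$ as long as $m$ lies in a fixed compact subset of $(a,b)$. It remains to consider the finite endpoints, and by symmetry we only treat $b$.

If $p(b)>0$, then $(p(\ph))_\Omega\ge p(b)-c(b-m)\ge p(b)/2$ when $m$ is near $b$. The identity
\[
\mu_\Omega\,(p(\ph))_\Omega=(p(\ph)(\sigma-\widetilde\mu))_\Omega-R_\Omega
\]
then gives $|\mu_\Omega|\le c(\n\sigma+\n{\nabla\mu}+\n R)$.

If $p(b)=0$, we show that $m$ stays away from $b$. Apply \eqref{heat} to \eqref{e3} and to $\alpha\dt\mu-\Delta\mu=R-\dt\ph$. This shows that $g_1=g_0+\n{\widetilde\mu}_\infty+\n\sigma_\infty$ is bounded in $L^1(0,T)$. By \eqref{b1}, $\alpha|\mu_\Omega|\le C_1\alpha^{1/2}$. Hence $y=b-\eta_\Omega+C_1\alpha^{1/2}$ satisfies
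\[
b-m\le y\le b-m+2C_1\alpha^{1/2}.
\]
When $m\ge m_0$, \eqref{onesided} with a fixed $\rho<m_0$ gives $\mu_\Omega\ge-cg_0$. Since $0\le p(\ph)\le c(b-\ph)$, we then have
\[
y'=\bigl(p(\ph)(\mu_\Omega+\widetilde\mu-\sigma)\bigr)_\Omega\ge-cg_1(b-m)\ge-cg_1y .
\]
If $m(t)>m_0$, we integrate this from the last previous time at which $m=m_0$. We obtain
\begin{equation}\label{sep}
b-m(t)\ge(b-m_0)\exp\bigl(-c\n{g_1}_{L^1(0,T)}\bigr)-2C_1\alpha^{1/2}\quad\text{for all }t\in[0,T].
\end{equation}

We conclude that $\n\mu_{L^2(V)}\le c$ for small $\alpha$. For the remaining $\alpha$, this follows from \eqref{b1}. By \eqref{b2}, $\ph_\alpha$ is bounded in $H^1(H)\cap L^2(W)$ and $\xi_\alpha$ in $L^2(H)$. By (a) and (d), every sequence $\alpha\searrow0$ has a subsequence converging to a solution of $(P_{0,\beta})$ in the sense of Theorem~\ref{T4}. We fix one such solution $(\bar\mu,\bar\ph,\bar\sigma,\bar\xi)$ and define $t_*$ from it. By \eqref{sep}, $\bar\ph_\Omega$ never equals an endpoint of $D(B)$ at which $p$ vanishes. This proves $iv)$.

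\step{Equations for the differences}
We compare the fixed solution with a solution of $(P_{\alpha,\beta})$, where $\alpha\in[0,1)$. For $\alpha=0$, the latter is arbitrary, and the constants may depend on it. Write $\ph=\ph_\alpha-\bar\ph$, and likewise $\mu,\sigma,\xi$. Put
\begin{gather*}
q=p(\bar\ph),\qquad M(t)=\iot\mu,\qquad Y=\n\ph^2+\n\sigma^2+\n M_V^2,\\
g=1+\n{\dt\bar\ph}+\n{\bar\ph}_W+\n{\bar\xi}+\n{\xi_\alpha}+\n{\sigma_\alpha-\mu_\alpha}_V .
\end{gather*}
The function $g$ is bounded in $L^2(0,T)$. We have
\[
R_\alpha-\bar R=f-\dt(qM),\qquad f=(p(\ph_\alpha)-q)(\sigma_\alpha-\mu_\alpha)+q\sigma+M\dt q .
\]
Since $|\dt q|\le c|\dt\bar\ph|$ and $L^{3/2}(\Omega)\subset V^*$, we have $\n f_*\le cgY^{1/2}$. Thus $h(t)=\iot f$ satisfies $\n{h(t)}_*^2\le c\iot Y$. Integrating \eqref{e1} in time and taking differences, we arrive at
\begin{align}
&\ph+\alpha(\mu_\alpha-\mu_0)-\Delta M+qM=h,\label{D1}\\
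&\dt(M-\beta\ph)=-\Delta\ph+\xi+\pi(\ph_\alpha)-\pi(\bar\ph),\label{D2}\\
&\dt(\sigma-qM)-\Delta\sigma=-f.\label{D3}
\end{align}

We test \eqref{D1} by $\mu=\dt M$ and \eqref{D2} by $\ph$, eliminate $(\mu,\ph)$, and integrate by parts in time. Set
\[
E(t)=\beta\n{\ph(t)}^2+\n{\nabla M(t)}^2+\iO qM^2(t)+2\iot\n{\nabla\ph}^2,\qquad r(t)=-\alpha\iot(\mu_\alpha-\mu_0,\mu).
\]
Using $(\xi,\ph)\ge0$ and $\bigl|\iO M^2\dt q\bigr|\le cgY$, we obtain
\begin{align}
E(t)&\le2r(t)+2\langle h(t),M(t)\rangle+\iot\Bigl(\iO M^2\dt q-2\langle f,M\rangle+c\n\ph^2\Bigr)\notag\\
&\le2r(t)+\delta\n{M(t)}_V^2+c_\delta\iot gY\qquad\text{for every }\delta>0.\label{E}
\end{align}

\step{Control of the mean value of $M$}
Since $q$ may vanish, $E$ does not directly control $M_\Omega$. Fix $T'\le T$ with $T'<t_*$. We construct $\psi\in L^\infty(H)\cap L^2(V)\cap H^1(V^*)$, depending only on $\bar\ph$ and $T'$, such that, on $[0,T']$,
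\begin{equation}\label{psi}
\iO(q+\psi)\ge c>0\qquad\text{and}\qquad|(\xi,\psi)|\le cg\n\ph_V .
\end{equation}
By a partition of unity in time, it is enough to do this near each $t_0\in[0,T']$. As $\bar\ph\in C([0,T];V)$, the first inequality only has to be checked at $t_0$. There are three cases.

\emph{1. The function $\bar\ph(t_0)$ is not constant.} Choose $X\in C_c^\infty(\Omega;\R^3)$ with $\iO X\cdot\nabla\bar\ph(t_0)>0$, and put $\psi=X\cdot\nabla\bar\ph$. This function has the required regularity, because $\langle\dt\psi,v\rangle=-(\dt\bar\ph,\operatorname{div}(vX))$.

If $v\in V$, $\zeta\in H$ and $\zeta\in B(v)$, then $\nabla\hB(v)=\zeta\nabla v$. This follows by Yosida approximation, since $\nabla v=0$ a.e.\ on the preimage of the countable set where $B$ is multivalued. Therefore
\[
(\xi,\psi)=-\iO\bigl(\hB(\ph_\alpha)-\hB(\bar\ph)\bigr)\operatorname{div}X-(\xi_\alpha,X\cdot\nabla\ph).
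\]
By convexity, $|\hB(\ph_\alpha)-\hB(\bar\ph)|\le(|\xi_\alpha|+|\bar\xi|)|\ph|$, and \eqref{psi} follows.

\emph{2. We have $\bar\ph(t_0)\equiv\rho$ and $p(\rho)>0$.} Take $\psi=0$.

\emph{3. We have $\bar\ph(t_0)\equiv\rho$ and $p(\rho)=0$.} Since $\rho\notin Z$, $B$ is Lipschitz continuous on some interval $[\rho-2\varepsilon,\rho+2\varepsilon]$. Take $\psi=\chi(\bar\ph)$, where $\chi\in C_c^\infty(\rho-\varepsilon,\rho+\varepsilon)$ and $\chi(\rho)=1$. At points where $\psi\ne0$, either $|\ph|\le\varepsilon$ and $|\xi|\le c|\ph|$, or $|\xi|\le|\xi||\ph|/\varepsilon$. Again \eqref{psi} follows.

Now we test \eqref{D2} by $\psi$ and obtain
\[
(M-\beta\ph,\psi)(t)=\iot\Bigl(\langle\dt\psi,M-\beta\ph\rangle+(\nabla\ph,\nabla\psi)+(\xi+\pi(\ph_\alpha)-\pi(\bar\ph),\psi)\Bigr).
\]
By \eqref{psi} and the Cauchy--Schwarz inequality in time, $|(M,\psi)(t)|^2\le cE(t)+c\iot Y$. Also, $|(M,q)|^2\le cE$. The first inequality in \eqref{psi} gives $|M_\Omega|\le c|(M,q+\psi)|+c\n{\nabla M}$. Hence
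\begin{equation}\label{M}
\n{M(t)}_V^2\le cE(t)+c\iot Y\qquad\text{for }t\le T'.
\end{equation}

\step{The error estimate}
We test \eqref{D3} by $\sigma-qM$, noting that
\[
\n{\nabla(qM)}\le c\n{\nabla M}+c\n{\nabla\bar\ph}_3\n M_6\le cg\n M_V .
\]
This yields
\[
\n{\sigma(t)}^2+\iot\n{\nabla\sigma}^2\le c\n{M(t)}^2+c\iot g^2Y .
\]
We combine this with \eqref{M} and with \eqref{E} for a small $\delta$. The Gronwall lemma then gives
\begin{equation}\label{stab}
\sup_{[0,T']}Y+\int_0^{T'}\bigl(\n{\nabla\ph}^2+\n{\nabla\sigma}^2\bigr)\le c\sup_{[0,T']}r .
\end{equation}
Since $\mu_\alpha$ is bounded in $L^2(H)$, we have $r\le c\alpha$, and \eqref{erra} follows. For $\alpha=0$ we have $r=0$, so all solutions of $(P_{0,\beta})$ coincide for $t<t_*$. The next lemma deals with later times.

\begin{lemma}\label{frozen}
If a solution $(\mu,\ph,\sigma,\xi)$ of $(P_{0,\beta})$ satisfies $\ph(t_0)\equiv\rho$ with $p(\rho)=0$, then $\ph\equiv\rho$ on $[t_0,T]$.
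\end{lemma}

\begin{proof}
Put $m=\ph_\Omega$ and $u=\widetilde\ph$, and let $v\in W$ solve $-\Delta v=u$ with $v_\Omega=0$. Testing \eqref{e1} by $v$ and \eqref{e2} by $u$, we find
\[
\frac12\frac d{dt}\bigl(\n{\nabla v}^2+\beta\n u^2\bigr)+\n{\nabla u}^2+(\xi,u)=(R,v)-(\pi(\ph)-\pi(m),u).
\]
By convexity and Jensen's inequality, $(\xi,u)\ge\iO\hB(\ph)-|\Omega|\hB(m)\ge0$. Moreover,
\[
\n v_\infty\le c\n u,\qquad|m'|\le c\n R_1,\qquad\n R_1\le c\n{\sigma-\mu}\,\n{\ph-\rho}.
\]
Hence $y=\n{\nabla v}^2+\beta\n u^2+|m-\rho|^2$ satisfies $y'\le c(1+\n{\sigma-\mu})y$. Since $y(t_0)=0$, we get $y=0$ on $[t_0,T]$.
\end{proof}

\step{Conclusion of the proof of Theorem \ref{T4}}
Let $t_*\le T$. By continuity, all solutions of $(P_{0,\beta})$ have the same values $\ph(t_*)\equiv\rho$ and $\sigma(t_*)$. By Lemma~\ref{frozen}, $\ph=\rho$ and $R=0$ on $[t_*,T]$. There, \eqref{e3} is the heat equation and determines $\sigma$, while \eqref{e1}--\eqref{e2} reduce to $\nabla\mu=0$ and $\mu-\pi(\rho)=\xi\in B(\rho)$. This proves $ii)$ and the uniqueness of $(\bar\ph,\bar\sigma)$. The convergence of the whole family in $i)$ follows.\qed

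\step{Proof of Theorem \ref{T5}}
The graph $B=F'-\pi$ is locally Lipschitz continuous on $\R$, so Theorem~\ref{T4} applies with $t_*=\infty$. We first show that $\bar\mu\in W^{1,1}(H)$. Eliminating $\dt\bar\ph$ from \eqref{e1}--\eqref{e2}, we get
\begin{equation}\label{ell}
(1-\beta\Delta+\beta q)\bar\mu=-\Delta\bar\ph+F'(\bar\ph)+\beta q\bar\sigma .
\end{equation}
The right-hand side belongs to $L^\infty(V^*)$, so $\bar\mu\in L^\infty(V)$. Also, $\n{\bar\ph}_8^8\le\n{\bar\ph}_\infty^2\n{\bar\ph}_6^6\le c\n{\bar\ph}_W^2$. Thus $F''(\bar\ph)\in L^2(Q)$, and $F'(\bar\ph)\in W^{1,1}(L^1(\Omega))$.

Write $[w]=w(t)-w(s)$. For a.a.\ $s$ and $t$, \eqref{ell} gives
\[
(1-\beta\Delta+\beta q(t))[\bar\mu]=-\Delta[\bar\ph]+[F'(\bar\ph)]+\beta[q](\bar\sigma-\bar\mu)(s)+\beta q(t)[\bar\sigma].
\]
We test by the solution $v\in W$ of $(1-\beta\Delta+\beta q(t))v=[\bar\mu]$. It satisfies $\n v_W\le c\n{[\bar\mu]}$ and $\n{q(t)v}_V\le c\n v_W$. We obtain
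\[
\n{[\bar\mu]}\le c\bigl(\n{[\bar\ph]}+\n{[F'(\bar\ph)]}_1+\n{[\bar\sigma]}_*\bigr).
\]
So $\bar\mu$ is absolutely continuous with values in $H$, as claimed.

We can now integrate by parts in $r$:
\[
r(t)=-\alpha\iot\n\mu^2-\alpha\bigl(\bar\mu(t)-\mu_0,M(t)\bigr)+\alpha\iot(\dt\bar\mu,M)\le c\alpha\sup_{[0,T]}Y^{1/2}.
\]
Inserting this into \eqref{stab} proves \eqref{erra} with the rate $\alpha$.

Finally, we test the difference of the equations \eqref{e1} by $\beta\mu$, and use \eqref{D2} to eliminate $\beta(\dt\ph,\mu)$. This gives
\begin{align*}
\frac{\alpha\beta}2\frac d{dt}\n\mu^2+\n\mu^2+\beta\n{\nabla\mu}^2&=(\nabla\ph,\nabla\mu)+(F'(\ph_\alpha)-F'(\bar\ph),\mu)\\
&\quad+\beta(R_\alpha-\bar R,\mu)-\alpha\beta(\dt\bar\mu,\mu).
\end{align*}
The growth of $F''$ and the bounds in $L^\infty(V)$ give $\n{F'(\ph_\alpha)-F'(\bar\ph)}_{6/5}\le c\n\ph_V$. Since $q\ge0$, we also have $(R_\alpha-\bar R,\mu)\le c(g\n\ph+\n\sigma)\n\mu_V$. Integrating in time and using the rate just proved, we find
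\[
\alpha\n\mu_{L^\infty(H)}^2+\n\mu_{L^2(V)}^2\le c\alpha\n{\mu_0-\bar\mu(0)}^2+c\alpha\n\mu_{L^\infty(H)}+c\alpha^2 .
\]
By Young's inequality, the left-hand side is at most $c\alpha$.\qed

\end{document}
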